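\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Hardy}{\mathbb{H}}
\newcommand{\rperp}{{\perp_\R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Relative Symplectic Complements]{Relative Symplectic Complements\\ for the Irreducible Standard Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every symmetric inner function $\varphi$ on the upper half plane defines an inclusion $\varphi H\subset H$ of standard subspaces. We give a short proof of the theorem of Correa da Silva and Lechner on the relative symplectic complements $\varphi H'\cap H$, with one necessary correction: their assertion that infinite Blaschke products never give cyclic complements is false. We show that $\varphi H'\cap H$ fails to be cyclic exactly when $\varphi$ is a Blaschke product whose zeros $w$ satisfy $\sum_w|w|^{1/2}/(1+|w|)<\infty$. The argument covers all symmetric inner functions and uses only orthogonal decompositions and classical facts about Hardy spaces.
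\end{abstract}

\maketitle

\section{Introduction}

Standard subspaces carry the part of modular theory that can be formulated without von Neumann algebras. They go back to Araki's work on the free Bose field \cite{Ara63}, and accounts of their theory can be found in \cite{Lon08,CLL26}. For an inclusion $K\subset H$ of standard subspaces, the role of the relative commutant is played by the relative symplectic complement $K'\cap H$. One would like to know the dimension of this space, and whether it is cyclic.

A basic test case is the standard subspace $H$ of the irreducible standard pair. By a theorem of Longo and Witten \cite{LW11}, the endomorphisms of this pair are the multiplications by symmetric inner functions $\varphi$ (see \cite{ANS26} for the relation to the Beurling--Lax Theorem). Lechner and Longo linked the zeros of $\varphi$ to the size of the intersections of $H'$ with translates of $\varphi H$ \cite{LL15}. The complements $\varphi H'\cap H$ were studied by Correa da Silva and Lechner, whose main theorem \cite[Thm.~6.5]{CL25} asserts that this space is
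\begin{enumerate}[(i)]
\item cyclic for $\varphi(p)=e^{iap}$ and $\varphi(p)=e^{-ia/p}$, $a>0$,
\item an explicit $(N-1)$-dimensional space of rational functions for a Blaschke product with $N$ zeros, $1\le N<\infty$,
\item infinite-dimensional and not cyclic for an infinite Blaschke product,
\item infinite-dimensional for a non-constant singular inner function.
\end{enumerate}
Their proof, the only one known to us, has a separate method for each part: a Reeh--Schlieder argument for (i), supports of distributions for (ii), limits of endomorphisms and rational approximation on the circle for (iii), and extensions of the modular operator together with deficiency indices for (iv).

\medskip

The theorem cannot be proven exactly as stated, because \emph{the non-cyclicity claim in} (iii) \emph{is false}. In this article we prove all its other assertions, and we prove the non-cyclicity claim in precisely those cases in which it is true. Apart from a short computation for (ii), everything follows from one criterion: $\varphi H'\cap H$ fails to be cyclic if and only if $\varphi$ is a Blaschke product whose zero sequence $W$ satisfies
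\begin{align}\label{eq:sparse}
\sum_{w\in W}\frac{|w|^{1/2}}{1+|w|}<\infty .
\end{align}
In particular, the complements in (iv) are cyclic, and (i) is a special case of this fact. The reason for the criterion is that an obstruction to cyclicity amounts to a Hardy function on the cut plane $\C\setminus(-\infty,0]$ that is divisible by $\varphi$, and \eqref{eq:sparse} is the Blaschke condition of the cut plane. None of the four methods listed above is needed, and no result of \cite{CL25} is used.

\medskip

Section~\ref{sec:setting} fixes the setting and states the classical function theory we rely on. Section~\ref{sec:cyclicity} contains two elementary lemmas. The first tests cyclicity of relative complements by an intersection of complex subspaces, and the second passes from real orthogonal to symplectic complements by an explicit multiplier. In Section~\ref{sec:inner} we state and prove the theorem. We close with a counterexample to (iii) that can be checked independently of our criterion.

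\section{The Standard Pair and Its Hardy Spaces}\label{sec:setting}

The material in this section is known and serves to set up our notation.

\subsection{Standard Subspaces}

For a closed real subspace $H$ of a complex Hilbert space $\Hil$, we write $\C[H]:=H+iH$. One calls $H$ \emph{cyclic} if $\C[H]$ is dense, \emph{separating} if $H\cap iH=\{0\}$, and \emph{standard} if it is both. The complements of $H$ with respect to $\Im\langle\cdot,\cdot\rangle$ and $\Re\langle\cdot,\cdot\rangle$ are denoted $H'$ and $H^\rperp$, so that $H^\rperp=iH'$. If $H$ is standard, so is $H'$, and $(UH)'=UH'$ for every unitary $U$. A standard subspace with $H\cap H'=\{0\}$ is called a \emph{factor}.

\subsection{Hardy Spaces}

Let $\Hardy^2$ be the Hardy space of the upper half plane $\C_+$. An \emph{inner function} is a bounded holomorphic function on $\C_+$ whose boundary values have modulus one almost everywhere. Zeros are always counted with multiplicity. Blaschke products may be empty and may carry a constant factor of modulus one, and $\sqrt{\,\cdot\,}$ denotes the principal branch. We use the following textbook facts \cite[Ch.~I,~II]{Gar07}.

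\begin{enumerate}
\item[(H1)] Boundary values identify $\Hardy^2$ with a closed subspace of $L^2(\R)$ which is orthogonal to its complex conjugate and invariant under multiplication by bounded holomorphic functions. An element of $\Hardy^2$ is determined by its boundary values on $\R_+$.

\item[(H2)] The zeros $z_j$ of a non-zero $f\in\Hardy^2$ satisfy $\sum_j\Im z_j/(1+|z_j|^2)<\infty$. Every sequence in $\C_+$ with this property is the zero sequence of a Blaschke product $B$, and $B\Hardy^2$ consists of all $f\in\Hardy^2$ vanishing on it. Every inner function is the product of a Blaschke product and a singular (that is, zero-free) inner function.

\item[(H3)] By the Herglotz representation, a non-negative harmonic function on $\C_+$ that extends continuously by zero to $\R\setminus\{0\}$ has the form $\Im(ap-b/p)$ with $a,b\geq0$.
\end{enumerate}

For $(\alpha,\beta)$ one of the intervals $(0,\pi)$, $(-\pi,0)$, $(-\pi,\pi)$, let $\Hardy(\alpha,\beta)$ be the space of holomorphic functions $\psi$ on the sector $\alpha<\arg p<\beta$ such that
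\begin{align*}
\sup_{\alpha<t<\beta}\int_0^\infty|\psi(re^{it})|^2\,\frac{dr}{r}<\infty .
\end{align*}
In the variable $\theta=\log p$, this is the Hardy space of a strip. We regard it as a subspace of $L^2(\R_+,\frac{dp}{p})$ by taking (boundary) values on $\R_+$. Two more classical results are needed.

\begin{enumerate}
\item[(H4)] (Paley--Wiener \cite[Ch.~I]{PW34}) A function $\psi\in L^2(\R_+,\frac{dp}{p})$ lies in $\Hardy(\alpha,\beta)$ if and only if the Fourier transform of $\theta\mapsto\psi(e^\theta)$ stays square integrable when multiplied by $e^{-\alpha\xi}$ and when multiplied by $e^{-\beta\xi}$. Hence $\Hardy(0,\pi)\cap\Hardy(-\pi,0)=\Hardy(-\pi,\pi)$.

\item[(H5)] (Dzhrbashyan, see \cite[Thm.~1]{Sed75}) $\Hardy(0,\pi)=\sqrt p\cdot\Hardy^2$.
\end{enumerate}

\subsection{The Irreducible Standard Pair}

For a function $f$ on $\C_+$, set $f^\sharp(p):=\overline{f(-\overline p)}$, and call $f$ \emph{symmetric} if $f^\sharp=f$. For boundary values this means $f(-p)=\overline{f(p)}$. The irreducible non-degenerate standard pair consists of the translations $e^{ixp}$ on $\Hil=L^2(\R_+,\frac{dp}{p})$ and the standard subspace
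\begin{align*}
H=\{\psi\in\Hardy(0,\pi):\psi^\sharp=\psi\},
\qquad\text{with}\qquad
H'=\{\overline\psi:\psi\in H\}.
\end{align*}
This is the realization of \cite{LL15} and \cite[Sect.~6.1]{CL25}, with the strip description of $H$ written in the variable $p=e^\theta$. We have $\C[H]=\Hardy(0,\pi)$ and $\C[H']=\Hardy(-\pi,0)$. The map $p\mapsto i\sqrt p$ takes the cut plane $\C\setminus(-\infty,0]$ conformally onto $\C_+$ and rays to rays, so (H4) gives
\begin{align}\label{eq:cutplane}
\C[H]\cap\C[H']=\Hardy(-\pi,\pi)=\{p\mapsto G(i\sqrt p):G\in\Hardy(0,\pi)\}.
\end{align}

Every bounded symmetric holomorphic function $m$ on $\C_+$ satisfies $mH\subset H$. A symmetric inner function $\varphi$ moreover acts unitarily, so $\varphi H\subset H$ is an inclusion of standard subspaces. Solving $\psi=\varphi\overline k$ and $\psi=i\varphi\overline k$ for $k$, we find
\begin{align}\label{eq:complements}
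\begin{split}
\varphi H'\cap H&=\{\psi\in H:\varphi\overline\psi\in H\},\\
(\varphi H)^\rperp\cap H&=\{\psi\in H:i\varphi\overline\psi\in H\}.
\end{split}
\end{align}
If $\chi$ is another symmetric inner function, then $\chi\varphi H\subset\varphi H$, and therefore
\begin{align}\label{eq:monotone}
\varphi H'\cap H\subset\chi\varphi H'\cap H .
\end{align}

\section{Cyclicity of Relative Complements}\label{sec:cyclicity}

We begin with a statement about general inclusions. Part a) appears in \cite[Cor.~3.6]{CL25} under an additional closed range assumption, and part b) is contained in \cite[Cor.~4.5]{CL25}. These results are obtained there from polarizers and Gelfand triples, but both parts have direct proofs.

\begin{lemma}\label{lem:abstract}
Let $K\subset H$ be standard subspaces of any Hilbert space $\Hil$, with $H$ a factor.
\begin{enumerate}[a)]
\item If $\C[K]\cap\C[H']\neq\{0\}$, then $K'\cap H$ is not cyclic.
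\item If $\C[K]\cap\C[H']=\{0\}$, then $K^\rperp\cap H$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $k_1+ik_2=h_1'+ih_2'\neq0$ with $k_j\in K$, $h_j'\in H'$, and set
\begin{align*}
f:=k_1-h_1'=i(h_2'-k_2).
\end{align*}
Then $f\neq0$, since otherwise $k_j=h_j'\in H\cap H'=\{0\}$ for $j=1,2$. Both $f$ and $if$ lie in $K+H'\subset(K'\cap H)'$, so $\langle f,\psi\rangle=0$ for all $\psi\in K'\cap H$.

b) We have the real orthogonal decomposition $\Hil=K\oplus(K^\rperp\cap H)\oplus iH'$. If $f$ is orthogonal to $\C[K^\rperp\cap H]$, then $f$ and $-if$ lie in $K\oplus iH'$, say $f=k_1+ih_1'=i(k_2+ih_2')$. Thus
\begin{align*}
k_1-ik_2=-h_2'-ih_1'\in\C[K]\cap\C[H']=\{0\}.
\end{align*}
As $K$ and $H'$ are separating, $k_1=h_1'=0$, and so $f=0$.
\end{proof}

The two parts concern different complements. From now on $H$ is the subspace of the irreducible standard pair, where this difference can be bridged at the cost of an arbitrary non-constant inner factor. Up to normalization and the factor $\sqrt{-ip}$, the functions $m,n$ in the next proof are the familiar reproducing kernel and conjugate kernel at $i$ of the model space $\Hardy^2\ominus\chi\Hardy^2$ (see \cite{GMR16}).

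\begin{lemma}\label{lem:multiplier}
Let $\chi,\varphi$ be symmetric inner functions, with $\chi$ not constant. If $(\varphi H)^\rperp\cap H$ is cyclic, then so is $\chi\varphi H'\cap H$.
\end{lemma}

\begin{proof}
The number $c:=\chi(i)$ is real by symmetry, and $|c|<1$. The functions
\begin{align*}
m(p):=\sqrt{-ip}\;\frac{1-c\chi(p)}{1-ip},\qquad
n(p):=\sqrt{-ip}\;\frac{\chi(p)-c}{1+ip}
\end{align*}
are symmetric, holomorphic and bounded on $\C_+$ (the singularity of $n$ at $i$ is removable), so they multiply $H$ into itself. For $p>0$ we have $\overline{\sqrt{-ip}}=i\sqrt{-ip}$, and hence $\chi\overline m=in$ almost everywhere on $\R_+$.

Let $\psi\in(\varphi H)^\rperp\cap H$. Then $m\psi\in H$, and by \eqref{eq:complements} also
\begin{align*}
\chi\varphi\,\overline{m\psi}=n\cdot i\varphi\overline\psi\in H.
\end{align*}
Thus $m\psi\in\chi\varphi H'\cap H$. Since $m\neq0$ almost everywhere on $\R_+$, multiplication by $m$ is a bounded complex linear operator with dense range. It therefore maps the dense space $\C[(\varphi H)^\rperp\cap H]$ onto a dense subspace of $\Hil$.
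\end{proof}

\section{Inclusions Defined by Symmetric Inner Functions}\label{sec:inner}

\subsection{Dimension and Cyclicity}

The zero sequence $W$ of a symmetric inner function $\varphi$ is invariant under $w\mapsto-\overline w$. For brevity, we call $\varphi$ \emph{sparse} if it is a Blaschke product and $W$ satisfies \eqref{eq:sparse}. This includes the constants $\pm1$.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a symmetric inner function with zero sequence $W$.
\begin{enumerate}[a)]
\item If $\varphi$ is a Blaschke product with $N<\infty$ zeros, then
\begin{align}\label{eq:rational}
\C[\varphi H'\cap H]=\Bigg\{\frac{p\,Q(p)}{\prod_{w\in W}(p-\overline w)}\;:\;Q\text{ a polynomial},\ \deg Q\leq N-2\Bigg\},
\end{align}
which is to be read as $\{0\}$ for $N\leq1$. In particular, $\dim_\R(\varphi H'\cap H)=N-1$ for $N\geq1$.

\item $\varphi H'\cap H$ is cyclic if and only if $\varphi$ is not sparse. In particular, it is cyclic for every non-constant singular $\varphi$, such as $e^{iap}$ and $e^{-ia/p}$ with $a>0$.

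\item If $\varphi$ is not a finite Blaschke product, then $\varphi H'\cap H$ is infinite-dimensional.
\end{enumerate}
\end{theorem}

In terms of the list in the Introduction, a) is (ii), b) contains (i) and the corrected second half of (iii), and c) contains (iv) and the first half of (iii). Part a) comes down to the usual dimension count for a finite-dimensional model space.

\begin{proof}[Proof of Theorem~\ref{thm:main} a)]
Let $A(p):=\prod_{w\in W}(p-\overline w)$, so that $A^\sharp=(-1)^NA$ and $\varphi=\pm\overline A/A$ on $\R$. Denote the right hand side of \eqref{eq:rational} by $\mathcal R$. This subspace of $\Hardy(0,\pi)$ is invariant under $\sharp$ and hence spanned by its symmetric elements. If $\psi=pQ/A\in\mathcal R$ is symmetric, then $\varphi\overline\psi=\pm p\overline Q/A$ (on $\R$) is again a symmetric element of $\mathcal R$. So $\psi\in\varphi H'\cap H$ by \eqref{eq:complements}, which proves ``$\supset$''.

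For ``$\subset$'', consider the Blaschke product $\Theta:=\varphi\cdot\frac{p-i}{p+i}$ and the space
\begin{align*}
\mathcal M:=\{u\in\Hardy^2:\Theta\overline u\in\Hardy^2\}\subset L^2(\R).
\end{align*}
By (H1), $\mathcal M$ is orthogonal to $\Theta\Hardy^2$, which by (H2) is cut out of $\Hardy^2$ by $N+1$ linear conditions. Hence $\dim\mathcal M\leq N+1$. For every polynomial $R$ with $\deg R\leq N$, the function $u=R/((p+i)A)$ lies in $\mathcal M$, because $\Theta\overline u=\pm\overline R/((p+i)A)$. These functions therefore exhaust $\mathcal M$.

Now let $\psi\in\varphi H'\cap H$, so that $\varphi\overline\psi=k$ on $\R_+$ for some $k\in H$. By symmetry, this identity holds almost everywhere on $\R$. As $\sqrt p/(p+i)$ is bounded on $\C_+$, (H5) shows that $u:=\psi/(p+i)$ and $\Theta\overline u=k/(p+i)$ lie in $\Hardy^2$. Thus $u\in\mathcal M$, that is, $\psi=R/A$ with $\deg R\leq N$. Square integrability with respect to $\frac{dp}{p}$ forces $R(0)=0$ and $\deg R<N$, so $\psi\in\mathcal R$.

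Finally, $\dim_\R(\varphi H'\cap H)=\dim_\C\mathcal R$ because $H$ is separating.
\end{proof}

The case $N=0$ says that $H$ is a factor, so Lemma~\ref{lem:abstract} applies to $K=\varphi H$. We next decide which of its two alternatives occurs.

\begin{proposition}\label{prop:intersection}
Let $\varphi$ be a symmetric inner function. Then $\C[\varphi H]\cap\C[H']\neq\{0\}$ if and only if $\varphi$ is sparse.
\end{proposition}

\begin{proof}
By \eqref{eq:cutplane}, (H5) and (H2), there is a non-zero function in $\Hardy(-\pi,\pi)$ vanishing on a given sequence $Z\subset\C\setminus(-\infty,0]$ if and only if
\begin{align}\label{eq:cutblaschke}
\sum_{z\in Z}\frac{\Re\sqrt z}{1+|z|}<\infty .
\end{align}
For $Z=W$ this is equivalent to \eqref{eq:sparse}. Indeed, $W$ is invariant under $w\mapsto-\overline w$, and for $w=re^{it}$ with $0<t<\pi$ the number
\begin{align*}
\Re\sqrt w+\Re\sqrt{-\overline w}=\sqrt r\,\big(\cos\tfrac t2+\sin\tfrac t2\big)
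\end{align*}
lies between $\sqrt r$ and $\sqrt{2r}$.

If $\varphi$ is sparse, we thus find a non-zero $g\in\Hardy(-\pi,\pi)=\C[H]\cap\C[H']$ vanishing on $W$. By (H5) and (H2), $g\in\varphi\,\C[H]=\C[\varphi H]$.

Conversely, let $0\neq g=\varphi h\in\C[H']$ with $h\in\C[H]$. Then $g$ lies in $\Hardy(-\pi,\pi)$ and vanishes on $W$, so \eqref{eq:sparse} holds. Write $\varphi=Bs$ with $B$ a Blaschke product and $s$ singular. It remains to show that $s$ is constant.

The function $u:=Bh\neq0$ lies in $\C[H]$. It also lies in $\C[H']$, because $\overline u=s\overline g$ on $\R_+$ and $\overline g\in\C[H]$. So $g$ and $u$ are both in $\Hardy(-\pi,\pi)$, and $s=g/u$ extends meromorphically to the cut plane. Being bounded on $\C_+$, it has no poles on $\R_+$. The non-negative harmonic function $-\log|s|$ therefore extends continuously by zero to $\R_+$. It does so on $\R_-$ as well, since $|\varphi|$ and $|B|$, and hence $|s|$, are invariant under $p\mapsto-\overline p$. Now (H3) yields
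\begin{align*}
s(p)=\lambda\,e^{i(ap-b/p)},\qquad a,b\geq0,\quad|\lambda|=1 .
\end{align*}
Suppose $(a,b)\neq(0,0)$. Then $g-\lambda u=(s-\lambda)u$ is a non-zero element of $\Hardy(-\pi,\pi)$ that vanishes at all $p>0$ with $ap-b/p\in2\pi\mathbb Z$. Among these points is a sequence $p_j\sim2\pi j/a$ if $a>0$, and a sequence $p_j\sim b/(2\pi j)$ if $b>0$. In both cases the terms of \eqref{eq:cutblaschke} are asymptotic to a positive multiple of $j^{-1/2}$, so the sum diverges. This contradiction shows that $s$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} b)]
If $\varphi$ is sparse, then $\varphi H'\cap H$ is not cyclic by Proposition~\ref{prop:intersection} and Lemma~\ref{lem:abstract}~a).

If $\varphi$ is not sparse, we factorize $\varphi=\chi\varphi_1$ into symmetric inner functions such that $\chi$ is not constant and $\varphi_1$ is not sparse. In case $\varphi$ has a zero $w$, take for $\chi$ the product of the factors $\frac{p-v}{p-\overline v}$ over the one or two points $v\in\{w,-\overline w\}$. In case $\varphi$ has no zeros, we may assume $\varphi(i)>0$, since $\varphi(i)$ is real and $\varphi H'=-\varphi H'$. We then take for $\chi=\varphi_1$ the holomorphic square root of $\varphi$ with $\chi(i)>0$. It is non-constant and singular, and it is symmetric because $\chi^\sharp$ is a square root of $\varphi$ with the same value at $i$.

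By Proposition~\ref{prop:intersection} and Lemma~\ref{lem:abstract}~b), $(\varphi_1H)^\rperp\cap H$ is cyclic. By Lemma~\ref{lem:multiplier}, so is $\varphi H'\cap H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} c)]
If $\varphi$ is not a Blaschke product, then $\varphi H'\cap H$ is cyclic by b), hence infinite-dimensional. If $\varphi$ is an infinite Blaschke product, it has finite symmetric subproducts with arbitrarily many zeros, and the claim follows from a) and \eqref{eq:monotone}.
\end{proof}

\subsection{Infinite Blaschke Products}

The proof of the theorem is now complete. Since part b) contradicts \cite[Thm.~6.5~c)]{CL25}, we add a counterexample that uses only \eqref{eq:monotone} and formula \eqref{eq:rational}, on which both articles agree. The method is the classical duality argument for approximation by rational functions with prescribed poles.

\begin{proposition}\label{prop:counterexample}
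Let $\varphi$ be a symmetric Blaschke product with the zeros $i$ and $\pm1+2^{-j}i$, $j\geq1$. Then $\varphi H'\cap H$ is cyclic.
\end{proposition}

\begin{proof}
Set $w_j:=-1+2^{-j}i$. Applying \eqref{eq:rational} to the subproduct with zeros $i,w_j,-\overline{w_j}$ and to $Q(p)=p+w_j$, and then using \eqref{eq:monotone}, we obtain
\begin{align*}
\psi_j(p):=\frac{p}{(p+i)(p-\overline{w_j})}\in\C[\varphi H'\cap H].
\end{align*}
Let $f\in\Hil$ be orthogonal to all $\psi_j$. The function $\rho(p):=\overline{f(p)}/(p+i)$ lies in $L^2(\R_+,dp)$, and its Cauchy transform
\begin{align*}
F(z):=\int_0^\infty\frac{\rho(p)}{p-z}\,dp
\end{align*}
is holomorphic on the connected open set $\C\setminus[0,\infty)$. We have $F(\overline{w_j})=\langle f,\psi_j\rangle=0$, and $\overline{w_j}$ converges to the point $-1$ of this set. Hence $F=0$. But $\frac1{2\pi i}(F(x+i\varepsilon)-F(x-i\varepsilon))$ is the Poisson integral of $\rho$, which converges to $\rho$ in $L^2$ as $\varepsilon\searrow0$. So $\rho=0$ and $f=0$.
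\end{proof}

\begin{remark}
The argument for non-cyclicity in \cite{CL25} moves the problem to the unit circle after extending each $\psi\in\Hil$ to $\R$ by $\psi(-p):=\overline{\psi(p)}$. This extension is only real linear. For a non-zero rational $h\in H$, it sends $ih$ to $i\operatorname{sgn}(p)h(p)$, which is not rational. Consequently \cite[Lemma~6.9]{CL25} applies to $\varphi H'\cap H$ but not to its complex span, and the distance estimate following it does not exclude cyclicity.
\end{remark}

\begin{remark}
For $\kappa>1$, the points $ij^\kappa$, $j\geq1$, are the zeros of a symmetric Blaschke product $\varphi_\kappa$. By Theorem~\ref{thm:main}, $\varphi_\kappa H'\cap H$ is cyclic for $1<\kappa\leq2$, and infinite-dimensional but not cyclic for $\kappa>2$. So the conclusion of \cite{CL25} that infinite-dimensional non-cyclic complements occur remains valid.
\end{remark}

\end{document}
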